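# Slice Reeb orbits of dynamically convex domains are unknotted: a proof by spheres and rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hryniewicz, Salomão and Siefring proved that a closed characteristic on a dynamically convex hypersurface in $\mathbb R^4$ is a Hopf fiber if and only if it bounds an embedded symplectic disk. We give a short proof. We close the disk up to a holomorphic sphere and rescale a sequence of such spheres. A limit exists by the Arzelà–Ascoli theorem, and one winding number count shows that it contracts a longitude of the orbit. The proof uses no SFT or Gromov compactness theorem, and no Fredholm or intersection theory for punctured curves.

## 1. Introduction

Let $\alpha_0=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$ and $\omega_0=d\alpha_0$ on $\mathbb R^4$. Let $\Omega$ be a compact star-shaped domain whose smooth boundary $M$ is transverse to the rays from $0$. Then $\lambda=\alpha_0|_M$ is a contact form, with contact structure $\xi$ and Reeb field $R$. A *closed characteristic* is a simple closed Reeb orbit.

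The domain is *dynamically convex* if every closed Reeb orbit has Conley–Zehnder index $\mathrm{CZ}\ge3$ in a global trivialization of $\xi$. A transverse knot is a *Hopf fiber* if it is unknotted and has self-linking number $-1$.

**Theorem** ([HSS, Theorem 1.1]). *Let $\Omega$ be dynamically convex. A closed characteristic on $M$ is a Hopf fiber if and only if it bounds an embedded symplectic disk in $(\Omega,\omega_0)$. In particular, the knots $8_{20}$, $9_{46}$, $10_{140}$ and $10_{155}$ have transverse representatives that cannot be realized as closed characteristics.*

No nondegeneracy is assumed. As in [HSS], the four knots are taken up to mirror image.

**Previous proofs.** Hryniewicz, Salomão and Siefring deduce the theorem from a result on symplectic cobordisms [HSS, Theorem 1.4], which we neither use nor reprove. For nondegenerate domains, the equivalence is also proved by Abbondandolo, Edtmair and Kang [AEK, §4], through the degree of an evaluation map. Both proofs develop the regularity and compactness theory of Hryniewicz's fast finite-energy planes [Hr1]. We know of no other proof.

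**What is new.** The statement is known, and the contribution is the proof. It rests on two observations.

1. After an explicit change of $\lambda$ near the orbit, one can add a complex line to $\mathbb R^4$ at infinity so that the disk becomes a closed sphere of square zero.
2. A cylindrical almost complex structure on $\mathbb R^4\setminus\{0\}$ is a bounded matrix function. Rescaled curves therefore satisfy a uniform Hölder estimate, even through the origin. Their limit is a single continuous map.

These lead to the following replacements.

| In [HSS] | Here |
|---|---|
| Weighted Fredholm theory for planes | The textbook deformation of a square-zero sphere |
| Weighted Siefring intersection numbers | Ordinary intersection numbers |
| SFT compactness | Morrey's lemma and Arzelà–Ascoli |
| Induction over the levels of a building | One winding number count in $\mathbb C$ |
| Embeddedness of the projected plane | Dehn's lemma |

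The one added step is an ODE comparison, Lemma 2. From the theory of punctured curves we keep only the local facts (C) below, which the earlier proofs also use. No theorem on global surfaces of section is used.

**Credit.** The plan of moving the disk out into the symplectization is that of [HSS]. The final count is a form of the $\mathrm{wind}_\pi$ inequality of [HWZ2], applied as in [Hr1]. Sweeping out a manifold by square-zero spheres goes back to Gromov and McDuff [Gr, Mc]. Our line at infinity is analogous to the capping of the binding of an open book in [El2, Et].

## 2. Conventions and quoted results

Identify $\mathbb R\times M$ with $\mathbb R^4\setminus\{0\}$ by $(a,p)\mapsto e^{a/2}p$, so that $\alpha_0=e^a\lambda$. We set $e^a=0$ at the origin. Multiplying $\lambda$ by a positive function amounts to moving $M$ radially.

Fix a nowhere zero section $\tau$ of $\xi$. The *Seifert framing* of a knot is the framing whose push-off, the *longitude*, has linking number zero with the knot. We write $B_s(\zeta)\subset\mathbb C$ for the disk of radius $s$ about $\zeta$.

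Besides classical analysis, we use the following facts.

**(A) The index.** The index $\mathrm{CZ}$ is lower semicontinuous. An orbit has $\mathrm{CZ}\ge3$ exactly when, over its period, the linearized flow turns every nonzero vector of $\xi$ by more than $2\pi$ relative to $\tau$ [Hr2, §2.1]. Given a closed characteristic $P$, the form $\lambda$ is a $C^\infty$ limit of nondegenerate contact forms for $\xi$ that have $P$ as a closed characteristic [HWZ3, §6].

**(B) Holomorphic curves in an almost complex 4-manifold.**

1. Distinct embedded $J$-spheres with intersection number zero are disjoint. A somewhere injective $J$-sphere homologous to an embedded one is embedded. These are positivity of intersections and adjunction [MS, §2.6].
2. An embedded $J$-sphere of square zero has a neighborhood foliated by embedded $J$-spheres homologous to it [HLS; We, Ch. 2].
3. If $J_n\to J$ smoothly, a locally uniformly convergent sequence of $J_n$-holomorphic maps converges in $C^\infty_{\rm loc}$ to a $J$-holomorphic map [Hu, Ch. III].

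**(C) Local behavior in $\mathbb R\times M$.** Let $J_0$ be *cylindrical*: it is invariant under translation in $a$, sends $\partial_a$ to $R$, and restricts to a $d\lambda$-compatible complex structure on $\xi$. Let $\Theta$ be the $J_0$-complex-linear 1-form with $\Theta(\partial_a)=0$ and $\Theta(\tau)=1$.

For a $J_0$-holomorphic map $u=(b,y)$ from a connected open subset of $\mathbb C$ to $\mathbb R\times M$, write
$$u^*\Theta=\eta\,d\zeta .$$
The Cauchy–Riemann equation gives $(\Delta b)\,dA=y^*d\lambda$, and this is a positive multiple of $|\eta|^2dA$. In particular $b$ is subharmonic. Suppose that $\eta\not\equiv0$.

1. The zeros of $\eta$ are isolated and have positive local degree [HWZ2].
2. Suppose $u$ is defined on a punctured disk about $\zeta_0$, and $b\to-\infty$ at $\zeta_0$. Suppose also that its *Hofer energy* $\sup_\psi\int u^*d(\psi(a)\lambda)$ there is finite, where $\psi:\mathbb R\to[0,1]$ ranges over smooth nondecreasing functions. Then the loops $y|_{\partial B_s(\zeta_0)}$ converge smoothly, along some sequence $s\to0$, to a closed Reeb orbit $\gamma$ [Ho]. If $\gamma$ is nondegenerate, then $\eta\ne0$ near $\zeta_0$, and $(\zeta-\zeta_0)\eta$ has winding number at least $\mathrm{CZ}(\gamma)/2$ on small circles about $\zeta_0$ [HWZ1, HWZ2].

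The last winding number is that of an eigenfunction of the asymptotic operator with positive eigenvalue; see the summary in [Hr2, §2.2].

**(D) Dehn's lemma.** A knot in $S^3$ whose longitude is contractible in the knot complement is trivial [Ro, Ch. 4].

## 3. Preparing the disk and the orbit

Call a positively transverse knot $K\subset M$ *conically slice* if some properly embedded symplectic plane $\Pi\subset\mathbb R^4$ agrees with the cone $\mathbb R\times K$ outside a compact set. By shrinking $\Pi$, we can put this compact set in any given neighborhood of $0$. The notion is unaffected by moving $M$ radially.

**Lemma 1.**

(a) *$K$ is conically slice if and only if it bounds an embedded symplectic disk $D\subset\Omega$ transverse to $M$ along $K$. For a closed characteristic, the transversality is automatic.*

(b) *Being conically slice is invariant under transverse isotopy.*

(c) *If a closed characteristic $P$ bounds such a disk, then its Seifert framing extends over the normal bundle of the disk and winds $+1$ times relative to $\tau$. Hence $P$ has self-linking number $-1$.*

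*Proof.* (a) Given $\Pi$, shrink it and take $D=\Pi\cap\Omega$.

Conversely, let $D$ be given. By Stokes' theorem, its symplectic orientation induces the positive orientation of $K$. A thin collar of $K$ in $D$ has the form $\{(a,\gamma_a(t)):-\varepsilon\le a\le0\}$, where each $\gamma_a$ is a positively transverse knot close to $K$. Choose $\sigma:[-\varepsilon,\infty)\to[-\varepsilon,0]$ with $\sigma(a)=a$ near $-\varepsilon$, with $\sigma=0$ for large $a$, and with $0\le\sigma'\le1$. Replace the collar by
$$\{(a,\gamma_{\sigma(a)}(t)):a\ge-\varepsilon\}.$$
This cylinder is embedded, since each level is a knot. For small $\varepsilon$ it misses the rest of $D$. On it,
$$\omega_0=e^a\big[\lambda(\partial_t\gamma_\sigma)+\sigma'\,d\lambda(\partial_\sigma\gamma_\sigma,\partial_t\gamma_\sigma)\big]\,da\wedge dt .$$
The bracket is affine in $\sigma'$. It is positive for $\sigma'=0$ because $\gamma_\sigma$ is transverse, and for $\sigma'=1$ because $D$ is symplectic. So the cylinder is symplectic.

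For the last assertion, a symplectic plane containing $R$ cannot lie in $TM$, since $R$ spans $\ker\omega_0|_{TM}$.

(b) A transverse isotopy extends to a contact isotopy [Ge, §2.6]. This lifts to a Hamiltonian isotopy of $\mathbb R^4\setminus\{0\}$ commuting with dilations. Cut off its Hamiltonian near $0$ and apply the resulting isotopy to $\Pi$.

(c) A trivialization of the normal bundle gives a disjoint parallel copy of $D$, so it induces the Seifert framing.

Along $P$, the splitting $T\mathbb R^4=\langle\partial_a,R\rangle\oplus\xi$ is the splitting into the tangent and normal bundles of $D$. Compare the frame $(\partial_a,\tau)$ with a frame coming from trivializations of these two bundles over $D$. The first extends over $M$ and the second over $D$, so both are homotopic to the constant symplectic frame. The outward normal $\partial_a$ winds $+1$ times in $TD$. Hence $\tau$ winds $-1$ times in the normal bundle. ∎

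The next lemma is the only place where dynamical convexity is used. On a solid torus with coordinates $(\vartheta,x)\in\mathbb R/2\pi\mathbb Z\times\mathbb C$, write $x=\sqrt\rho\,e^{i\phi}$.

**Lemma 2.** *Let $\Omega$ be dynamically convex, and let $P$ be a closed characteristic with self-linking number $-1$. After multiplying $\lambda$ by a positive function, the following hold.*

(i) *$P=\{x=0\}$ has a neighborhood $N=\{|x|\le\epsilon\}$, with $\epsilon\le1$, in which the curves $x=\text{const}\neq0$ are longitudes and, for some $\kappa>0$,*
$$\lambda=\frac{d\vartheta+\rho\,d\phi}{1+\kappa\rho},\qquad R=\partial_\vartheta+\kappa\,\partial_\phi .$$

(ii) *Every closed Reeb orbit of period less than $2\pi$ that has linking number zero with $P$ is nondegenerate and has $\mathrm{CZ}\ge3$.*

*Proof.* Perturb $\lambda$ as in (A) to be nondegenerate, and scale it so that $P$ has period $2\pi$. If the perturbation is small, all orbits of period at most $4\pi$ still have $\mathrm{CZ}\ge3$, by Arzelà–Ascoli and lower semicontinuity.

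The neighborhood theorem for transverse knots [Ge, §2.5] gives coordinates inducing the Seifert framing in which
$$\lambda=(d\vartheta+\rho\,d\phi)/H,\qquad H=1\text{ and }dH=0\text{ along }P.$$
For any positive function $G$, the Reeb flow of $(d\vartheta+\rho\,d\phi)/G$ is
$$\dot\vartheta=G-\rho G_\rho,\qquad \dot\phi=G_\rho,\qquad\dot\rho=\rho G_\vartheta-G_\phi. \tag{1}$$
By Taylor's theorem, $H_\vartheta$ and $H_\phi$ are $O(\rho)$, and $H_\rho=q(\vartheta,\phi)+O(\sqrt\rho)$ for a smooth function $q$. The linearized flow along $P$ acts on angles by $d\phi/d\vartheta=q$.

Since $\mathrm{CZ}(P)\ge3$ and the Seifert framing winds once relative to $\tau$, every solution of this equation has $\phi(2\pi)>\phi(0)$. By compactness, the same holds for $d\phi/d\vartheta=q-\nu$ for some $\nu>0$.

We now speed up the rotation near $P$. Fix $k>\sup|H_\rho|$. For small $\delta>0$, choose a cutoff $\chi(\rho)$ equal to $0$ for $\rho\le\delta/2$ and to $1$ for $\rho\ge\delta$, with $0\le\chi'\le4/\delta$. Put
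$$H_0=1+k(\rho-2\delta),\qquad G=(1-\chi)H_0+\chi H .$$
For $\rho\le\delta$ we have $0\le H-H_0\le2k\delta$. Therefore
$$G_\rho=(1-\chi)k+\chi H_\rho+\chi'(H-H_0)$$
satisfies $H_\rho\le G_\rho\le9k$. Also $G_\vartheta=\chi H_\vartheta$ and $G_\phi=\chi H_\phi$, so (1) gives $|\dot\rho|\le C\rho$ with $C$ independent of $\delta$.

Replace $H$ by $G$. Consider a closed orbit of the new form that has period at most $4\pi$ and meets $\{0<\rho\le\delta\}$. It stays in $\{0<\rho\le e^{4\pi C}\delta\}$. For small $\delta$, along this orbit
$$\dot\vartheta=1+O(\delta),\qquad d\phi/d\vartheta\ge q-O(\sqrt\delta)\ge q-\nu .$$
By comparison, $\phi$ has a net increase on each circuit from $\vartheta=0$ to $\vartheta=2\pi$. So the orbit has nonzero linking number with $P$.

Thus orbits of period at most $4\pi$ with linking number zero avoid the region where the form was changed. They are nondegenerate and have $\mathrm{CZ}\ge3$. Finally, multiply the form by $1-2k\delta\ge\frac12$, and take $\kappa=k/(1-2k\delta)$ and $\epsilon^2=\delta/2$. ∎

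The main step is the following proposition, proved in Sections 4–6.

**Proposition 3.** *If $P$ is conically slice and $\lambda$ satisfies (i) and (ii), then $P$ is unknotted.*

## 4. Closing the disk to a sphere

Choose a cylindrical $J_0$ for which $dx:\xi\to\mathbb C$ is complex linear over $N$. On the open cone $V=\mathbb R\times\operatorname{int}N$, define
$$z=\exp\!\Big(a+\tfrac12(\epsilon^2-|x|^2)+i\vartheta\Big),\qquad w=e^{\kappa a}x/\epsilon .$$
These functions are $J_0$-holomorphic. Indeed, $(dz/z,\,dw)$ sends $\partial_a$ to $(1,\kappa w)$ and $R$ to $i(1,\kappa w)$. On $\xi$ it equals $(-\bar x\,dx,\ e^{\kappa a}dx/\epsilon)$.

We have $e^a\le|z|\le2e^a$. The ratio $|w|/|z|^\kappa$ depends only on $|x|$ and increases from $0$ to $1$. So $(z,w)$ identifies $V$ with $\{0<|z|<\infty,\ |w|<|z|^\kappa\}$.

Let $\hat{\mathbb C}$ be the Riemann sphere and $E=\{\infty\}\times\mathbb C$. Because $\kappa>0$, the set $\hat V=V\cup E$ is open in $\hat{\mathbb C}\times\mathbb C$. Glue it to $\mathbb R^4$ along $V$ to obtain
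$$X=\mathbb R^4\cup E .$$
This is a connected noncompact 4-manifold. It is Hausdorff because $a\to\infty$ at $E$. The structure $J_0$ extends to $X\setminus\{0\}$, and $E$ is a properly embedded holomorphic curve. The set $S_0=\{w=0\}\subset\hat V$ is the cone $\mathbb R\times P$ together with one point of $E$.

Choose a symplectic plane $\Pi$ that agrees with $\mathbb R\times P$ on $\{e^a\ge\frac14\}$. Choose an $\omega_0$-compatible $J$ on $\mathbb R^4$ that preserves $T\Pi$ and equals $J_0$ on $\{e^a\ge\frac12\}$. Then $J$ extends to $X$, and
$$S=\Pi\cup\{(\infty,0)\}$$
is an embedded $J$-sphere with $S\cdot E=1$. The normal field $\partial_w$ gives the Seifert framing of $P$. By Lemma 1(c), it extends from a neighborhood of $(\infty,0)$ to a nowhere zero normal field on $S$. Hence $S\cdot S=0$.

Let $\mathcal M$ be the set of embedded $J$-spheres in $X$ homologous to $S$. By (B1) and (B2), its members are pairwise disjoint and their union is open.

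The dilation $\Lambda_t(p)=\sqrt t\,p$ of $\mathbb R^4$ extends to $X$ by $(z,w)\mapsto(tz,t^\kappa w)$. It preserves $J_0$, $E$ and $S_0$. Define a height function $h:X\to[0,\infty)$ by
$$h=|w|^{1/\kappa}\ \text{ on }\hat V,\qquad h=e^a\ \text{ elsewhere}.$$
It is continuous, vanishes on $S_0\cup\{0\}$, and satisfies $h\circ\Lambda_t=th$.

For $r\ge1$, put $J_r=(\Lambda_{1/r})_*J$. This equals $J_0$ on $\{e^a\ge1/(2r)\}$, and in particular on the subset $\{|z|>1\}$ of $\hat V$.

## 5. Compactness

Let $U=\{1<|z|\le\infty\}\subset\hat{\mathbb C}$.

**Lemma 4.** *Let $\Sigma_n\in\mathcal M$ and $r_n=\max(1,\max_{\Sigma_n}h)$. After passing to a subsequence, the spheres $\Lambda_{1/r_n}\Sigma_n$ have $J_{r_n}$-holomorphic parametrizations $u_n:\hat{\mathbb C}\to X$ that converge uniformly to a map $u$.*

*The limit sends $\mathbb C$ to $\mathbb R^4$ and is locally $\beta$-Hölder there, for some $\beta>0$. Moreover*
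$$u(f(z))=(z,g(z))\in\hat V\qquad(z\in U), \tag{2}$$
*where $f(z)=z+O(1/z)$ is univalent on $U$, and $g$ is holomorphic on $U$ with $|g|\le1$.*

*Proof. Convergence near infinity.* The rescaled sphere lies in $\{h\le1\}$. So its part in $\{|z|>1\}$ lies in $U\times\{|w|\le1\}\subset\hat V$ and projects properly and holomorphically to $U$. The degree of this projection is $\Sigma_n\cdot E=1$. This part is therefore the graph of a holomorphic function $g_n$ on $U$ with $|g_n|\le1$.

Choose the parametrization $u_n$ so that the univalent function $f_n(z)=u_n^{-1}(z,g_n(z))$ has the form $z+\sum_{j\ge1}c_jz^{-j}$. The area theorem for univalent functions gives $|c_j|\le1$. Hence $|f_n(z)-z|\le1/(|z|-1)$.

By Montel's theorem, a subsequence has $f_n\to f$ and $g_n\to g$ locally uniformly on $U$, with $f$ univalent. The sets $f_n(\{|z|\ge2\})$ contain $\{|\zeta|\ge4\}$. So $u_n$ converges uniformly on $\{4\le|\zeta|\le\infty\}$.

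*Area bounds.* Fix $\ell\ge2$. The Jordan curve $f_n(\{|z|=\ell\})$ encloses $B_{\ell-1}(0)$. Its image under $u_n$ is the loop $(z,g_n(z))$, $|z|=\ell$, and these loops are bounded in $C^1$. Since $u_n^*\omega_0\ge0$, Stokes' theorem bounds $\int_{B_{\ell-1}(0)}u_n^*\omega_0$ independently of $n$.

*Equicontinuity.* Regard $J$ as a matrix function on $\mathbb R^4$. Outside a compact set it is constant along rays, so its values form a compact set of $\omega_0$-compatible matrices. Each $J_r(p)=J(\sqrt r\,p)$ takes the same values. Hence there is $A\ge1$, independent of $n$, such that in the Euclidean metric
$$|du_n|^2\,dA\le A\,u_n^*\omega_0 .$$

Fix $\zeta\in\mathbb C$. Let $\mathcal E(s)=\int_{B_s(\zeta)}|du_n|^2$, and let $L(s)$ be the length of $u_n|_{\partial B_s(\zeta)}$. Any loop of length $L$ satisfies $|\oint\alpha_0|\le L^2/2$, as one sees by translating it to pass through $0$. By Stokes and Cauchy–Schwarz,
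$$\mathcal E(s)\le\tfrac12A\,L(s)^2\le\pi A\,s\,\mathcal E'(s).$$
Thus $\mathcal E(s)\le s^{2\beta}\mathcal E(1)$ for $s\le1$, where $2\beta=1/(\pi A)$. The area bounds control $\mathcal E(1)$, uniformly in $n$ and locally uniformly in $\zeta$.

By Morrey's lemma [GT, Theorem 7.19], this decay gives uniform $\beta$-Hölder bounds for the $u_n$ on compact subsets of $\mathbb C$. The Arzelà–Ascoli theorem finishes the proof. ∎

**Corollary 5.** *The function $h$ is unbounded on the union of the spheres in $\mathcal M$.*

*Proof.* Suppose it is bounded. For any sequence in $\mathcal M$, we may assume in Lemma 4 that $r_n\to r<\infty$. By (B3), $\Lambda_r\circ u$ is a $J$-sphere homologous to $S$. It meets $E$ exactly once, transversely, so it is somewhere injective. By (B1) it belongs to $\mathcal M$.

The union of the spheres in $\mathcal M$ is therefore compact. It is also open and nonempty. This is impossible, because $X$ is connected and noncompact. ∎

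## 6. Proof of Proposition 3

By Corollary 5, choose $\Sigma_n\in\mathcal M\setminus\{S\}$ with $r_n\to\infty$. Let $u_n\to u$ be as in Lemma 4. Then
$$\max h\circ u=1,\qquad u_n(\hat{\mathbb C})\cap\Lambda_{1/r_n}S=\emptyset. \tag{3}$$
Let $Z=u^{-1}(0)$, a compact subset of $\mathbb C$. By (B3), $u$ is $J_0$-holomorphic off $Z$. Write $u=(b,y)$ on $\mathbb C\setminus Z$, and define $\eta$ as in (C). We will show that $Z$ is empty and that $y$ contracts a longitude in $M\setminus P$.

**Step 1: $Z$ is finite.** Set $b=-\infty$ on $Z$. Then $b$ is subharmonic on all of $\mathbb C$ and is not identically $-\infty$. So $\mu=\Delta b/2\pi$ is a locally finite measure. Its mass at a point $\zeta_0$ is $\lim_{s\to0}m(s)/\log s$, where $m(s)$ is the mean of $b$ on $\partial B_s(\zeta_0)$.

The function $e^b$ is comparable to $|u|^2$. Near any $\zeta_0\in Z$, Hölder continuity therefore gives
$$b(\zeta)\le2\beta\log|\zeta-\zeta_0|+O(1).$$
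Each point of the compact set $Z$ thus has mass at least $2\beta$, so $Z$ is finite.

**Step 2: $u$ misses $S_0$.** The set $u^{-1}(S_0)$ is closed in $\hat{\mathbb C}\setminus Z$. Take a small disk about one of its points. For large $n$, the map $u_n$ sends this disk into the part of $\hat V$ where $J_{r_n}=J_0$ and $\Lambda_{1/r_n}S$ coincides with $S_0$. By (3), $w\circ u_n$ is a holomorphic function without zeros on the disk. Its limit $w\circ u$ has a zero, so it vanishes identically by Hurwitz's theorem.

Hence $u^{-1}(S_0)$ is also open. It is not all of the connected set $\hat{\mathbb C}\setminus Z$, because $\max h\circ u=1$. So it is empty.

In particular, $y$ avoids $P$, and $g(\infty)\ne0$. Let $\Gamma_\ell=f(\{|z|=\ell\})$. By (2), along the loop $y|_{\Gamma_\ell}$ we have $\vartheta=\arg z$ and $\phi=\arg g(z)$, and $\rho\to0$ as $\ell\to\infty$. Consequently
$$y|_{\Gamma_\ell}\text{ is a longitude of }P\text{ for large }\ell,\qquad\lim_{\ell\to\infty}\int_{\Gamma_\ell}y^*\lambda=2\pi. \tag{4}$$

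**Step 3: $\eta$ is nonzero near infinity and has winding number $0$ there.** On $V$, the forms $\Theta$ and $dw-\kappa w\,dz/z$ are complex linear, are nowhere zero, and annihilate $\partial_a$. Hence
$$\Theta=F\cdot(dw-\kappa w\,dz/z)$$
for some $F:V\to\mathbb C\setminus\{0\}$. Along $P$ we have $F=\Theta(\partial_w)$, which winds once by Lemma 1(c). By (2),
$$\eta(f(z))\,f'(z)=F(z,g(z))\cdot\big(zg'(z)-\kappa g(z)\big)\cdot\frac1z .$$
As $z\to\infty$, we have $f'\to1$ and $zg'-\kappa g\to-\kappa g(\infty)\ne0$. The winding number of $\eta$ on $\Gamma_\ell$ is therefore $1+0-1=0$ for large $\ell$.

**Step 4: $\eta$ has winding number at least $1$ around each point of $Z$.** Let $\zeta_0\in Z$, and let $B$ be a closed disk about $\zeta_0$ containing no other point of $Z$. If the function $\psi$ in (C2) vanishes near $-\infty$, Stokes' theorem gives
$$\int_{B\setminus\{\zeta_0\}}u^*d(\psi\lambda)\le\int_{\partial B}|y^*\lambda| .$$
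Cutting off a general $\psi$ and applying Fatou's lemma gives the same bound. So the Hofer energy is finite, and (C2) provides a closed Reeb orbit $\gamma$ at $\zeta_0$.

By Stokes' theorem and (4), the periods of these orbits, summed over $Z$, equal $2\pi-\int_{\mathbb C\setminus Z}y^*d\lambda$. This is less than $2\pi$, because $\eta\not\equiv0$. So $\gamma$ has period less than $2\pi$, and in particular is disjoint from $P$.

By Step 2, $\gamma$ is homotopic to $y|_{\partial B}$ in $M\setminus P$. For large $n$, the loop $u_n|_{\partial B}$ is close to $u|_{\partial B}$ and lies in $\{e^a>1/r_n\}$, where $\Lambda_{1/r_n}\Pi$ is the cone over $P$. Computing the linking number as an intersection number in $\mathbb R^4$ and using (3), we obtain
$$\operatorname{lk}(\gamma,P)=u_n|_B\cdot\Lambda_{1/r_n}\Pi=0 .$$
By (ii), $\gamma$ is nondegenerate and $\mathrm{CZ}(\gamma)\ge3$. By (C2), $\eta$ has no zeros near $\zeta_0$, and $(\zeta-\zeta_0)\eta$ winds at least twice. So $\eta$ winds at least once.

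**Step 5: conclusion.** By (C1) and Steps 3 and 4, $\eta$ has finitely many zeros. For large $\ell$, its winding number on $\Gamma_\ell$ is the sum of its winding numbers around these zeros and around the points of $Z$. Every term is positive, and the sum is $0$. Hence $Z=\emptyset$.

So $y$ maps all of $\mathbb C$ to $M\setminus P$. By (4), a longitude of $P$ is contractible in $M\setminus P$. By (D), $P$ is unknotted. ∎

## 7. Proof of the Theorem

**Slice implies Hopf.** Suppose a closed characteristic $P$ bounds an embedded symplectic disk in $\Omega$. By Lemma 1, $P$ is conically slice and has self-linking number $-1$. Change $\lambda$ as in Lemma 2. This moves $M$ radially, which affects neither the knot type of $P$ nor conical sliceness. By Proposition 3, $P$ is unknotted.

**Hopf implies slice.** Eliashberg proved that transverse unknots in the standard contact sphere with equal self-linking numbers are transversely isotopic [El1]. So every Hopf fiber is transversely isotopic to $M\cap(\mathbb C\times\{0\})$. This knot is conically slice, with $\Pi=\mathbb C\times\{0\}$. By Lemma 1(a) and (b), every Hopf fiber bounds an embedded symplectic disk in $\Omega$.

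**The four knots.** We use a theorem of Rudolph [Ru1, Ru2]. Suppose an $m$-strand braid is a product of $j$ conjugates of positive generators. Then its closure is isotopic to the transverse intersection of a round sphere in $\mathbb C^2$ with a smooth complex curve, whose part inside the ball has Euler characteristic $m-j$.

Table 1 of [Ba] presents $8_{20}$ in this form with $(m,j)=(3,2)$. It presents $9_{46}$, $10_{140}$ and $10_{155}$ with $(m,j)=(4,3)$. In each case the piece of curve is an embedded complex disk, hence a symplectic disk, and its boundary is a transverse knot.

Project this knot radially to $M$. By Lemma 1, every knot transversely isotopic to it bounds an embedded symplectic disk in $\Omega$. These knots are nontrivial, so by the first part of the proof none is a closed characteristic. ∎
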